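# Sharp spectral multiplier theorems for Schrödinger operators with scaling-critical potentials in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ on $\mathbb R^3$, with $V$ in the Kato class $\mathcal K_0$ and no eigenvalue or resonance in $[0,\infty)$. Under a scale-invariant Lorentz condition, for example $V\in L^{3/2}$, we prove that $H$ and $-\Delta$ have exactly the same $L^p$ spectral multipliers on $(0,\infty)$, for every $1<p<\infty$. Without a further condition on $V$ this is false. For the full class $\mathcal K_0$ we show that the critical Hörmander regularity is $\max(3\alpha,\frac12+\alpha)$, where $\alpha=|\frac1p-\frac12|$.

## 1. Introduction

Let $\|V\|_{\mathcal K}=\sup_y\int|V(x)|\,|x-y|^{-1}dx$, and let $\mathcal K_0$ be the closure in this norm of the bounded, compactly supported functions. Call a real $V\in\mathcal K_0$ *admissible* if $H=-\Delta+V$ has no eigenvalue or resonance in $[0,\infty)$. This holds, for instance, if $\|V\|_{\mathcal K}<4\pi$.

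Negative eigenvalues are allowed. Their spectral projections are bounded on every $L^p$, so we discard them. For a bounded Borel function $m$ on $(0,\infty)$, we write $m(\sqrt H)$ for $m(\sqrt H)P_c$, where $P_c$ is the projection onto the continuous spectrum.

Put $|D|=\sqrt{-\Delta}$. Fix $\phi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\lambda)=1$ for $\lambda>0$, and set
$$\|m\|_{(s)}=\sup_{\tau>0}\|\phi\,m(\tau\,\cdot)\|_{H^s(\mathbb R)},\qquad \alpha=\alpha(p)=\Big|\frac1p-\frac12\Big|.$$
A Hörmander-type theorem is an estimate
$$\|m(\sqrt H)\|_{p\to p}\le C\|m\|_{(s)}.\tag{1.1}$$

### Previous results

- Hong [H] proved (1.1) for admissible $V\in L^{3/2,\infty}$, $s>2$ and $1<p<\infty$.
- Beceanu and Goldberg lowered this to $s>3/2$ [BG1]. They then removed the assumption $V\in L^{3/2,\infty}$ and proved weak type $(1,1)$ [BG3]. Interpolation with $L^2$ gives (1.1) for $s>\frac12+2\alpha$. They obtained Bochner–Riesz bounds of order $\delta>2\alpha$ in [BG2]. These are the best results I know for these classes of potentials.
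- For $H\ge0$, under various assumptions on $V$, restriction methods [COSY, SYY, HYZ, M] reach $s>3\alpha$ within the Stein–Tomas range $\alpha\ge\frac14$.
- Arbitrary multipliers can be transferred from $-\Delta$ to $H$ when the wave operators are bounded on $L^p$ and $L^{p'}$. This is known under weighted $L^2$ hypotheses on $V$ that are stronger than $V\in L^{3/2,1}$ [Y, B, BS].

### New results

In the following statements $1<p<\infty$.

**Theorem A.** *Let $V\in L^{3/2,\infty}$ be admissible. If $\frac32\le p\le3$, assume also that $V\in L^{3/2,1/\alpha}$. Then, for every bounded Borel function $m$,*
$$\|m(|D|)\|_{p\to p}\le\|m(\sqrt H)\|_{p\to p}\le C_{V,p}\,\|m(|D|)\|_{p\to p}.\tag{1.2}$$

So Hong's smoothness condition is replaced by a necessary and sufficient one. For $p\notin[\frac32,3]$ the hypotheses on $V$ are exactly his. All $p$ are covered if $V\in L^{3/2,6}$, in particular if $V\in L^{3/2}$. For Hörmander symbols no additional hypothesis is needed.

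**Theorem B.** *Let $V\in L^{3/2,\infty}$ be admissible and let $s>\max(3\alpha,\frac12)$. Then*
$$\|m(\sqrt H)-m(|D|)\|_{p\to p}\le C\|m\|_{(s)}.$$

**Corollary.** *For such $V$, (1.1) holds when $s>\max(3\alpha,\frac{1+\alpha}2)$. Given the local smoothing theorem of the preprint [O], it holds in the optimal range $s>\max(3\alpha,\frac12)$.*

The second assertion includes uniform Bochner–Riesz bounds for $H$ for all $\delta>\max(3\alpha-\frac12,0)$. Nothing else in this paper depends on [O].

For the full Kato class the answer is different.

**Theorem C.**

1. *For every admissible $V$, (1.1) holds when $s>\max(3\alpha,\frac12+\alpha)$.*
2. *There are admissible $V\ge0$, of arbitrarily small Kato norm, with the following properties. For every $p$, (1.1) fails when $s<\max(3\alpha,\frac12+\alpha)$. The upper bound in (1.2) fails for all $p\in(\frac43,4)\setminus\{2\}$. For no $p\ne2$ is a wave operator bounded on both $L^p$ and $L^{p'}$.*

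I do not know whether the extra Lorentz condition in Theorem A is necessary for $\frac32\le p\le3$. Endpoint values of $s$ are not considered.

### Method and notation

Following Hong, we estimate the difference $m(\sqrt H)-m(|D|)$. Using the wave kernel bound of [BG1], we write it as a superposition of one-dimensional Hankel forms in the time variable, acting on free waves. These forms are controlled by the action of $m(|D|)$ on radial functions alone. What remains is a set of space-time estimates for free waves, which do not involve $m$.

We write $\langle f,g\rangle=\int fg$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. On $\mathbb R$ we put $\hat h(\lambda)=\int e^{i\lambda t}h(t)\,dt$. The Fourier transform on $\mathbb R^3$ is $\mathcal F$. Implicit constants may depend on $V$ and on the exponents.

## 2. A formula for the difference

Let $V$ be admissible and put $d\mu=|V|\,dx$. Then $\mu(B(x,r))\lesssim r$. For $F,G\ge0$ define
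$$\Gamma(F,G)=\int FG\,d\mu+\iint\frac{F(w)G(z)}{|z-w|}\,d\mu(w)\,d\mu(z).$$
Schur's test gives
$$\Gamma(F,G)\lesssim\|F\|_{L^a(\mu)}\|G\|_{L^{a'}(\mu)},\qquad1\le a\le\infty.\tag{2.1}$$
It also gives $\|u\|^2_{L^2(\mu)}\le\|V\|_{\mathcal K}\|\nabla u\|_2^2$.

Suppose that $V\in L^{3/2,r}$, $3<q_1,q_2<\infty$, $\frac1{q_1}+\frac1{q_2}=\frac13$ and $\frac1r+\frac1{r_1}+\frac1{r_2}=1$. By Hölder's inequality and fractional integration in Lorentz spaces, $(-\Delta)^{-1}|V|$ is bounded on $L^{q_1,r_1}$. Hence
$$\Gamma(F,G)\lesssim\|F\|_{L^{q_1,r_1}}\|G\|_{L^{q_2,r_2}}.\tag{2.2}$$

We quote three facts about admissible potentials. The second is [BG1, Theorem 2.1], and all three are collected in [BG3, §2].

- **(a)** $H$ has finitely many negative eigenvalues $-\kappa_l^2$, $\kappa_l>0$. Their real orthonormal eigenfunctions satisfy $|\psi_l(x)|\lesssim\langle x\rangle^{-1}e^{-\kappa_l|x|}$.
- **(b)** The kernel of $H^{-1/2}\sin(t\sqrt H)P_c$ at $(z,w)$ is a measure $\nu_{z,w}$ in $t\ge0$, of total variation $\lesssim|z-w|^{-1}$.
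- **(c)** By finite propagation speed, $d\nu_{z,w}=-\sum_l\kappa_l^{-1}\sinh(\kappa_lt)\psi_l(z)\psi_l(w)\,dt$ on $t<|z-w|$.

For $\operatorname{Im}\lambda>0$, $\lambda\ne i\kappa_l$, let $R(\lambda)=(H-\lambda^2)^{-1}$. The free resolvent $R_0(\lambda)$ has kernel $e^{i\lambda|z-w|}/(4\pi|z-w|)$. The kernel of $R(\lambda)$ is
$$\int_0^\infty e^{i\lambda t}d\nu_{z,w}(t)-\sum_l\frac{\psi_l(z)\psi_l(w)}{\kappa_l^2+\lambda^2}.$$
Put $d=|z-w|$ and evaluate the integral over $[0,d)$ using (c). This gives
$$R(\lambda)(z,w)=\int_{[d,\infty)}e^{i\lambda\rho}d\nu_{z,w}(\rho)-\sum_{l,\pm}\frac{\psi_l(z)\psi_l(w)e^{\pm\kappa_ld}}{2\kappa_l}\,\frac{e^{i\lambda d}}{\kappa_l\pm i\lambda}.$$
By (a), $|\psi_l(z)\psi_l(w)|e^{\kappa_ld}\lesssim\langle z\rangle^{-1}\langle w\rangle^{-1}\lesssim d^{-1}$.

Insert this into $R-R_0=-R_0VR_0+R_0VRVR_0$. For $f,g\in C_c^\infty$ we obtain a finite sum
$$\langle(R(\lambda)-R_0(\lambda))f,g\rangle=\sum_{(b,T)}b(\lambda)\int e^{i\lambda\rho}\,R_0(\lambda)f(w)\,R_0(\lambda)g(z)\,dT(z,w,\rho).\tag{2.3}$$
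Each $b$ is $1$ or $(\kappa_l\pm i\lambda)^{-1}$. Each $T$ is a locally finite measure, independent of $\lambda$, with
$$\operatorname{supp}T\subset\{\rho\ge|z-w|\},\qquad\int F(w)G(z)\,d|T|\lesssim\Gamma(F,G).\tag{2.4}$$

The integrals in (2.3) converge absolutely by (2.1), since $|R_0(\lambda)f|\lesssim_f\langle\cdot\rangle^{-1}\in L^2(\mu)$. To justify the use of the kernel, first truncate the two explicit factors $V$ to be bounded and compactly supported. Then pass to the limit, in $H^{-1}$ on the operator side and by dominated convergence in the integral. Dominated convergence also shows that (2.3) extends continuously to real $\lambda$.

**Lemma 1.** *The lower bound in (1.2) holds for every admissible $V$.*

*Proof.* Let $f\in C_c^\infty$ and $f_a=f(\cdot-a)$. By (2.3) and Stone's formula, the spectral measures of $H$ and $-\Delta$ at $f_a$ have densities on $(0,\infty)$ that differ by $O(\int\langle z-a\rangle^{-2}d\mu)$. This tends to $0$ as $|a|\to\infty$, because $V\in\mathcal K_0$.

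Both measures have mass $\|f\|_2^2$, and the free one is independent of $a$ and carried by $(0,\infty)$. So their difference tends to $0$ in total variation. By polarization, $\langle m(\sqrt H)f_a,g_a\rangle\to\langle m(|D|)f,g\rangle$. ∎

The condition $s\ge\max(3\alpha,\frac12)$ is classically necessary for (1.1) when $V=0$. By Lemma 1 it is necessary for every admissible $V$.

Now fix a nonzero $\eta_0\ge0$ in $C_c^\infty((0,\frac14))$ and put $\eta=\eta_0'$. Then $\hat\eta(\lambda)\ne0$ for $0<|\lambda|\le4$. Define
$$Uf(z,t)=\int\frac{\eta(t-|z-y|)}{4\pi|z-y|}f(y)\,dy,\qquad U_jf(z,t)=U[f(2^{-j}\cdot)](2^jz,t).$$
These functions vanish for $t\le0$, and
$$\int e^{i\lambda t}U_jf(z,t)\,dt=2^{2j}\hat\eta(\lambda)\,R_0(2^j\lambda)f(z).$$

Let $m_j=\phi(2^{-j}\cdot)m$. Stone's formula reads $m_j(\sqrt H)=\frac1{\pi i}\int_{\mathbb R}m_j(|\lambda|)\lambda R(\lambda)\,d\lambda$. Use (2.3) and substitute $\lambda\mapsto2^j\lambda$ to get
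$$\langle(m_j(\sqrt H)-m_j(|D|))f,g\rangle=\sum_{(b,T)}B_j[k_j](f,g),\tag{2.5}$$
where
$$B_j[k](f,g)=2^{-2j}\int\!\!\iint k(t+t'+2^j\rho)\,U_jf(w,t)\,U_jg(z,t')\,dt\,dt'\,dT(z,w,\rho),$$
$$k_j(t)=\frac1{\pi i}\int_{\mathbb R}e^{it\lambda}\,\frac{\lambda\,b(2^j\lambda)}{\hat\eta(\lambda)^2}\,\phi(|\lambda|)\,m(2^j|\lambda|)\,d\lambda.$$
The fraction is smooth on $\frac14\le|\lambda|\le4$, uniformly in $j$. Therefore, with $K_\tau=\widehat{\phi\,m(\tau\,\cdot)}$,
$$k_j=h_j^+*K_{2^j}+h_j^-*K_{2^j}(-\,\cdot),\qquad\{h_j^\pm\}\text{ bounded in }\mathcal S(\mathbb R).\tag{2.6}$$

By the spectral theorem, the sum of (2.5) over $j\in\mathbb Z$ is $\langle(m(\sqrt H)-m(|D|))f,g\rangle$. So for upper bounds it suffices to fix one pair $(b,T)$ and estimate $\sum_j|B_j[k_j](f,g)|$. By duality we may assume $p\le2$.

## 3. The Hankel forms

For $1\le p\le\infty$ let
$$\|u\|_{X_p}=\|\langle t\rangle^{2/p-1}u\|_{L^p(\mathbb R)}.$$
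These norms form a complex interpolation scale, and $\int|uv|\le\|u\|_{X_p}\|v\|_{X_{p'}}$. Reflection and convolution with a Schwartz function are bounded on $X_p$. Define
$$Y_p=\begin{cases}L^1(\mathbb R),&1<p<\frac32,\\ X_p,&\frac32\le p\le2,\end{cases}\qquad
[m]_p=\begin{cases}\sup_\tau\|K_\tau\|_{X_p},&1<p<\frac32,\\ \sup_\tau\|u\mapsto K_\tau*u\|_{X_p\to X_p},&\frac32\le p\le2.\end{cases}$$
For $p<\frac32$ this is the quantity that Garrigós and Seeger [GS] use to characterize multipliers on radial functions.

**Lemma 2.** *Let $1<p\le2$, let $\rho\ge0$, and let $u,v$ be supported in $[0,\infty)$. Then*
$$\Big|\iint k_j(t+t'+\rho)u(t)v(t')\,dt\,dt'\Big|\lesssim[m]_p\|u\|_{Y_p}\|v\|_{X_{p'}}.$$

*Proof.* The weight of $X_{p'}$ is nonincreasing on $[0,\infty)$. Hence $\|v(\cdot-a)\|_{X_{p'}}\le\|v\|_{X_{p'}}$ for $a\ge0$.

If $p<\frac32$, the $t'$-integral is therefore at most $\|k_j\|_{X_p}\|v\|_{X_{p'}}$ for each $t\ge0$. If $p\ge\frac32$, the double integral is the pairing of $k_j*u(-\,\cdot)$ with $v(\cdot-\rho)$. In both cases (2.6) finishes the proof. ∎

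**Lemma 3.** *For $1<p\le2$ we have $[m]_p\lesssim\|m(|D|)\|_{p\to p}$.*

*Proof.* By scaling take $\tau=1$. With $D_t=-i\partial_t$ we have $K_1*u=2\pi(\phi m)(D_t)u$. Choose $\tilde\phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,2]$. For $u\in\mathcal S(\mathbb R)$ set
$$u_0=\tilde\phi(D_t)u,\qquad u_1(t)=u_0(t)-u_0(-t),\qquad u_2=m(|D_t|)u_1.$$
Then $(\phi m)(D_t)u=\phi(D_t)u_2$.

For $i=1,2$ put $f_i(x)=u_i(|x|)/|x|$. This correspondence between odd functions on $\mathbb R$ and radial functions on $\mathbb R^3$ intertwines $|D_t|$ and $|D|$. So $f_2=m(|D|)f_1$. Also
$$\|f_i\|_p^p=2\pi\int_{\mathbb R}|u_i|^p|t|^{2-p}dt.$$
Since $p\le2$, it follows that $\|f_1\|_p\lesssim\|u\|_{X_p}$.

Treat $|t|\le1$ and $|t|\ge1$ separately, and apply Bernstein's inequality to the band-limited function $f_2$. This gives $\|u_2\|_{X_p}\lesssim\|f_2\|_\infty+\|f_2\|_p\lesssim\|f_2\|_p$. Thus
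$$\|K_1*u\|_{X_p}\lesssim\|m(|D|)\|_{p\to p}\|u\|_{X_p}.$$
For $p<\frac32$, apply this to the convolution kernel $u$ of $\tilde\phi(D_t)$, for which $K_1*u=K_1$. ∎

## 4. Estimates for free waves

We write $L^q(Y)$ for the mixed norm with $L^q$ in $z$ outside and $Y$ in $t$ inside. Let $\widetilde U=1_{t\ge1}U$, $\widetilde U_j=1_{t\ge1}U_j$ and $P_l=\phi(2^{-l}|D|)$.

For $t\ge1$, Kirchhoff's formula and an integration by parts give
$$Uf(\cdot,t)=\int\eta(\tau)\frac{\sin((t-\tau)|D|)}{|D|}f\,d\tau=\frac12\sum_\pm e^{\pm it|D|}\hat\eta_0(\mp|D|)f.\tag{4.1}$$

Let $\mathcal E_\lambda h(z)=\int_{S^2}e^{i\lambda z\cdot\omega}h(\omega)\,d\omega$ and $f_\lambda(\omega)=\lambda\,\mathcal Ff(\lambda\omega)$. Then $\int_0^\infty\|f_\lambda\|^2_{L^2(S^2)}d\lambda=c\|f\|_2^2$. Plancherel's theorem in $t$ gives
$$\|\widetilde Uf(z,\cdot)\|_{L^2}^2\lesssim\int_0^\infty|\mathcal E_\lambda f_\lambda(z)|^2\,\lambda^2\langle\lambda\rangle^{-10}d\lambda.\tag{4.2}$$
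The Stein–Tomas theorem and the explicit Fourier transform of surface measure give
$$\|\mathcal E_\lambda\|_{L^2(S^2)\to L^q}\lesssim\lambda^{-3/q}\quad(4\le q\le\infty),\qquad|\mathcal E_\lambda\mathcal E_\lambda^*(z,z')|\le\frac{4\pi}{\lambda|z-z'|}.\tag{4.3}$$
Directly from the definition of $U$, for $S\ge1$,
$$\int_S^{2S}|Uf(z,t)|\,dt\lesssim\frac1S\int_{|y-z|\le2S}|f(y)|\,dy.\tag{4.4}$$

**Lemma 4.** *If $1<p<\infty$ and $2\max(p,p')\le q\le\infty$, then for some $\epsilon>0$*
$$\|\widetilde UP_lf\|_{L^q(X_p)}\lesssim2^{-\epsilon|l|}\|f\|_p,\qquad l\in\mathbb Z.\tag{4.5}$$

*Proof.* For $p=2$ this follows from (4.2), (4.3) and Minkowski's inequality, with $\epsilon=\frac14$.

The operator $\widetilde U$ maps $L^1$ to $L^\infty(X_1)$, because $\int_1^\infty\langle t\rangle|\eta(t-d)|\,d^{-1}dt\lesssim1$ uniformly in $d>0$. It maps $L^\infty$ to $L^\infty(X_\infty)$, because $|Uf(z,t)|\lesssim\langle t\rangle\|f\|_\infty$. Interpolate each of these bounds with the case $p=2$. ∎

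To prove Theorem A at $p=\frac32$ and $p=3$, we need slightly more. We use the local smoothing estimate that follows from Bourgain–Demeter decoupling [BD]:
$$\|e^{\pm it|D|}h\|_{L^4(\mathbb R^3\times[1,2])}\lesssim_\epsilon\|\langle D\rangle^{1/4+\epsilon}h\|_4.$$
By scaling, (4.1) and Mikhlin's theorem, it implies
$$\|Ug\|_{L^4(\mathbb R^3\times[S,2S])}\lesssim_\epsilon S^{1/2+\epsilon}\|g\|_4,\qquad S\ge1.\tag{4.6}$$
We remove the $\epsilon$ at the cost of a larger spatial exponent, by a density argument in the spirit of [T, HNS].

**Lemma 5.** *$\widetilde U$ maps $L^4$ to $L^q(X_4)$ for every $q>6$. Moreover, (4.5) holds for $p=3$ and $q>36/7$.*

*Proof. Step 1.* We claim that for every ball $B$ of radius $L\ge2$,
$$\|\widetilde Ug\|_{L^4(B;X_4)}\lesssim_\epsilon L^\epsilon\|g\|_4.\tag{4.7}$$
Centre $B$ at $0$. The times $t\le2L^{10}$ are handled by (4.6).

Let $t_0\ge L^{10}$, $z\in B$ and $0\le t\le L$. Then $Ug(z,t_0+t)$ depends only on the values of $g$ in the shell
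$$\Sigma_{t_0}=\{y=(t_0+r)\omega:\ |r|\le2L,\ \omega\in S^2\}.$$
Put $h(r,\omega)=|y|g(y)$, so that $\|h\|_{L^4(dr\,d\omega)}\sim t_0^{1/2}\|g\|_{L^4(\Sigma_{t_0})}$. Then $Ug(z,t_0+t)=A_{t_0}h(z,t)$, where $A_{t_0}$ has kernel
$$\frac{|y|\,\eta(t_0+t-|z-y|)}{4\pi|z-y|}=\frac{\eta(t-r+z\cdot\omega)}{4\pi}+O(L^{-8}).$$
Here we used $|z-y|=|y|-z\cdot\omega+O(L^2/t_0)$.

The main term is independent of $t_0$. Hence $A_{t_0}-A_{L^{10}}$ has norm $O(1)$ from $L^4([-2L,2L]\times S^2)$ to $L^4(B\times[0,L])$. By (4.6), $A_{L^{10}}$ has norm $O(L^\epsilon)$. Therefore
$$t_0^{-1/2}\|Ug\|_{L^4(B\times[t_0,t_0+L])}\lesssim L^\epsilon\|g\|_{L^4(\Sigma_{t_0})}.$$
Sum the fourth powers over $t_0=L^{10}+nL$, $n\ge0$. The shells have bounded overlap, so (4.7) follows.

*Step 2.* Let $\|g\|_4=1$ and $G(z)=\|\widetilde Ug(z,\cdot)\|_{X_4}$. We claim that
$$\|G\|_{L^4(E)}\lesssim_\epsilon N^{1/12+\epsilon}\qquad\text{whenever }|E|\le N,\ N\ge2.\tag{4.8}$$
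Tile $\mathbb R^3$ by cubes $Q$ of side $N$. At most $N^{1/3}$ of them satisfy $|E\cap Q|>N^{2/3}$. By (4.7), these contribute $O(N^{1/12+\epsilon})$.

Let $E'$ be the rest of $E$. By (4.3),
$$\|1_{E'}\mathcal E_\lambda\mathcal E_\lambda^*1_{E'}\|_{2\to2}\lesssim\lambda^{-3/2}N^{1/3}+\lambda^{-1}.$$
Indeed, the block of a pair of equal or touching cubes has norm $\lesssim\lambda^{-3/2}|E'\cap Q|^{1/4}|E'\cap Q'|^{1/4}$, and each cube touches boundedly many others. On the remaining pairs the kernel is $O((\lambda N)^{-1})$, while $|E'|\le N$.

By (4.2), $\widetilde U:L^2\to L^2(E';X_2)$ therefore has norm $O(N^{1/6})$. Interpolation with the bound $L^\infty\to L^\infty(X_\infty)$ gives $\|G\|_{L^4(E')}\lesssim N^{1/12}$. This proves (4.8).

*Step 3.* By (4.8), the decreasing rearrangement satisfies $G^*(N)\lesssim N^{-1/6+\epsilon}$ for $N\ge2$. By Lemma 4, $\|G\|_\infty\lesssim1$. So $\|G\|_q\lesssim1$ for $q>6$.

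Now interpolate this bound, with weight $\frac23$, against (4.5) for $(p,q)=(2,4)$. We get (4.5) for $p=3$ and $\frac1{12}<\frac1q<\frac1{12}+\frac19=\frac7{36}$. Larger $q$ are covered by Lemma 4. ∎

We now sum over frequencies. Put
$$\Phi_{Y,\sigma}f(z)=\sum_{j\in\mathbb Z}2^{-j\sigma}\|U_jf(z,\cdot)\|_Y.$$

**Proposition 6.** *Let $1<p<q<\infty$, and suppose that $\sigma:=\frac3p-\frac3q<2$.*

1. *If $q>2\max(p,p')$, or if $p=3$ and $q>\frac{36}7$, then $\|\Phi_{X_p,\sigma}f\|_{L^{q,\max(p,2)}}\lesssim\|f\|_p$.*
2. *If $p<\frac32$ and $\frac1q$ is sufficiently close to $\frac13-\frac1{2p'}$, then $\|\Phi_{L^1,\sigma}f\|_{L^{q,p}}\lesssim\|f\|_p$.*

*Proof.* In both cases the times $0\le t\le1$ contribute at most a constant times
$$\sum_j2^{j(2-\sigma)}\int_{|z-y|\le2^{-j}}\frac{|f(y)|}{|z-y|}dy\lesssim\int\frac{|f(y)|}{|z-y|^{3-\sigma}}dy.$$
This fractional integral maps $L^p$ to $L^{q,p}$. So we may replace $U_j$ by $\widetilde U_j$. With $h_j(z)=2^{-3j/p}\|\widetilde U_jf(z,\cdot)\|_Y$, we must estimate $\sum_j2^{3j/q}h_j$.

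We use the $J$-method description of $L^{q,r}$ as a real interpolation space between $L^{q_-}$ and $L^{q_+}$, where $q_-<q<q_+$:
$$\|h_j\|_{q_\pm}\le2^{-3j/q_\pm}c_j\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\sum_j2^{3j/q}h_j\Big\|_{L^{q,r}}\lesssim\|c\|_{\ell^r}.\tag{4.9}$$
For $r=\infty$ this is Bourgain's summation argument.

(1) The range of $q$ is open. By (4.5) and scaling, the hypothesis of (4.9) holds with $c_j=C\sum_l2^{-\epsilon|l|}\|P_{j+l}f\|_p$. Littlewood–Paley theory gives $\|c\|_{\ell^{\max(p,2)}}\lesssim\|f\|_p$.

(2) For $S\ge1$ we have
$$\|Uf\|_{L^{a_1}(L^1[S,2S])}\lesssim S^{3/a_1-1}\|f\|_1\qquad(1\le a_1\le\infty),$$
$$\|Uf\|_{L^{a_2}(L^1[S,2S])}\lesssim S^{2/a_2}\|f\|_2\qquad(2\le a_2\le4).$$
The first bound follows from (4.4). For the second, apply Cauchy–Schwarz in $t$, use (4.1) for $a_2=2$ and (4.2)–(4.3) for $a_2=4$, and interpolate.

Put $\theta=2/p'\in(0,\frac23)$ and $\frac1q=\frac{1-\theta}{a_1}+\frac\theta{a_2}$. Interpolating the two bounds gives
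$$\|Uf\|_{L^q(L^1[S,2S])}\lesssim S^{3/q-1+\theta-\theta/a_2}\|f\|_p.$$
Take first $\frac1q=\frac13-\frac\theta4$, and fix $a_2$ slightly below $4$. Then $\frac{1-\theta}{a_1}$ is close to $\frac13-\frac\theta2\in(0,1-\theta)$, so $1<a_1<\infty$. The exponent of $S$ equals $\theta(\frac14-\frac1{a_2})$, which is negative.

These conditions are open. Summing over dyadic $S$, we find that $\widetilde U:L^p\to L^q(L^1)$ is bounded for all $(\frac1p,\frac1q)$ in a neighbourhood of this point.

By scaling and (4.9) with $r=\infty$, the sum is of weak type $(p,q)$ throughout that neighbourhood, with $\sigma=\frac3p-\frac3q$. Marcinkiewicz interpolation along a line of constant $\sigma$ gives the $L^{q,p}$ bound. ∎

## 5. Proofs of Theorems A and B and the Corollary

Let $1<p\le2$ and let $V$ be as in Theorem A. We claim that
$$\|m(\sqrt H)-m(|D|)\|_{p\to p}\lesssim[m]_p.\tag{5.1}$$

Suppose $\frac1{q_1}+\frac1{q_2}=\frac13$. Put $\sigma_1=\frac3p-\frac3{q_1}$ and $\sigma_2=\frac3{p'}-\frac3{q_2}$, so that $\sigma_1+\sigma_2=2$. Lemma 2 and (2.4) give
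$$\sum_j|B_j[k_j](f,g)|\lesssim[m]_p\,\Gamma\big(\Phi_{Y_p,\sigma_1}f,\ \Phi_{X_{p'},\sigma_2}g\big).$$
Choose the exponents as follows.

| Range of $p$ | $q_1$ | $q_2$ | $r_1$ | $r_2$ | $r$ |
|---|---|---|---|---|---|
| $1<p<\frac32$ | $(\frac13-\frac1{q_2})^{-1}$ | slightly above $2p'$ | $p$ | $p'$ | $\infty$ |
| $p=\frac32$ | $33/5$ | $11/2$ | $2$ | $3$ | $6$ |
| $\frac32<p\le2$ | $6$ | $6$ | $2$ | $p'$ | $1/\alpha$ |

In each row $0<\sigma_1,\sigma_2<2$, and Proposition 6 gives
$$\|\Phi_{Y_p,\sigma_1}f\|_{L^{q_1,r_1}}\lesssim\|f\|_p,\qquad\|\Phi_{X_{p'},\sigma_2}g\|_{L^{q_2,r_2}}\lesssim\|g\|_{p'}.$$
Also $\frac1r+\frac1{r_1}+\frac1{r_2}=1$ and $V\in L^{3/2,r}$. So (2.2) proves (5.1).

**Proof of Theorem A.** Combine (5.1) with Lemmas 1 and 3, and use duality for $p>2$. ∎

**Proof of Theorem B.** Let $p<\frac32$. By Hölder's inequality,
$$\|K_\tau\|_{X_p}\le\|\langle t\rangle^{2\alpha-s}\|_{1/\alpha}\|\langle t\rangle^sK_\tau\|_2\lesssim\|m\|_{(s)}\qquad\text{if }s>3\alpha.$$
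So (5.1) applies.

For $\frac32\le p\le2$ and $s>\frac12$, choose $p_0<\frac32$ with $3\alpha(p_0)<s$. Interpolate between $L^{p_0}$ and $L^2$, using $\|m\|_\infty\lesssim\|m\|_{(s)}$. Duality gives the case $p>2$. ∎

**Proof of the Corollary.** By Theorem B we need only treat $V=0$. We use the following theorem of Carbery [C] and Seeger [S]. If the symbols $\phi\,m(\tau\,\cdot)$ are uniformly Hölder continuous and define uniformly bounded multipliers on $L^{p_0}$, then $m(|D|)$ is bounded on $L^p$ whenever $\alpha(p)<\alpha(p_0)$. Our conditions on $s$ are open and imply $s>\frac12$. So it suffices to treat symbols $h\in H^s$ supported in $[\frac12,2]$.

Lee, Rogers and Seeger [LRS] proved $\|h(|D|)\|_{p\to p}\lesssim\|h\|_{H^s}$ for $\alpha\ge\frac15$ and $s>3\alpha$. Interpolation with the case $p=2$, $s>\frac12$ gives the first assertion.

Theorem 1.1 of [O] states that $\|e^{it|D|}f\|_{L^3(\mathbb R^3\times[1,2])}\lesssim_\epsilon\|\langle D\rangle^\epsilon f\|_3$. By scaling, $e^{-it|D|}\tilde\phi(|D|)f$ then has norm $\lesssim S^{1/3+\epsilon}\|f\|_3$ in $L^3(\mathbb R^3\times[-S,S])$ for $S\ge1$. Apply Hölder's inequality on dyadic time intervals to
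$$h(|D|)f=\frac1{2\pi}\int\hat h(t)\,e^{-it|D|}\tilde\phi(|D|)f\,dt.$$
This gives the bound for $p=3$ and $s>\frac12$. Interpolate with $p=2$, and with the elementary case $p=\infty$, $s>\frac32$. Then use duality. ∎

## 6. Proof of Theorem C(1)

Let $1<p\le2$ and $s_0(p)=\max(3\alpha,\frac12+\alpha)$. The operator $m(|D|)$ is covered by the first assertion of the Corollary.

By (2.6), $\|\langle t\rangle^sk_j\|_2\lesssim\|m\|_{(s)}$. Decompose each $k_j$ dyadically in $t$. It then suffices to prove the following: if $L\ge2$ is dyadic and the $k_j$ are arbitrary functions supported in $[-L,L]$ with $\|k_j\|_2\le1$, then
$$\sum_j|B_j[k_j](f,g)|\lesssim_\epsilon L^{s_0(p)+\epsilon}\|f\|_p\|g\|_{p'}.\tag{6.1}$$

*Step 1: wave estimates with respect to $\mu$.* We claim that
$$\|Uf\|_{L^1(\mu;L^1)}\lesssim\|f\|_1,\qquad\|Uf\|_{L^2(\mu;L^2)}\lesssim\|f\|_2,\qquad\|Uf\|_{L^2(\mu;L^1[0,L])}\lesssim(\log L)\|f\|_{4/3}.\tag{6.2}$$
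The first bound is immediate from the definition of the Kato norm.

For $t\le1$ we have $|Uf|\lesssim(1-\Delta)^{-1}|f|$. The operator $(1-\Delta)^{-1}$ maps $L^{4/3}$ and $L^2$ into $H^1\subset L^2(\mu)$. This handles the times $t\le1$ in the other two bounds.

By (4.3) and Schur's test, $\|\mathcal E_\lambda\|^2_{L^2(S^2)\to L^2(\mu)}\lesssim\lambda^{-1}$. So (4.2) gives the second bound.

Finally, consider $U$ as a map into $L^2(\mu;L^1[S,2S])$. Its norm on $L^2$ is $O(S^{1/2})$, by the second bound. Its norm on $L^1$ is $O(S^{-1/2})$, by (4.4) and $\mu(B(y,2S))\lesssim S$. So its norm on $L^{4/3}$ is $O(1)$. Summing over dyadic $S\le L$ gives the third bound.

*Step 2: one frequency.* Let $B=B_0[k_0]$. Only $t,t',\rho\ge0$ with $t+t'+\rho\le L$ contribute. Suppose $f$ is supported in a cube $Q$ of side $L$. Since $\rho\ge|z-w|$, only $z,w\in3Q$ contribute, and we may assume that $g$ is supported in $3Q$.

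We use Young's inequality in time, (2.1), (6.2), $\|k_0\|_1\lesssim L^{1/2}$, and $|Ug|\lesssim L\|g\|_\infty$ for $t'\le L$. They give
$$|B(f,g)|\lesssim L^{3/2}\|f\|_1\|g\|_\infty,\qquad|B(f,g)|\lesssim L^{1/2}\|f\|_2\|g\|_2,$$
$$|B(f,g)|\lesssim(\log L)\|f\|_{4/3}\|g\|_2\lesssim L^{3/4}(\log L)\|f\|_{4/3}\|g\|_4.$$
By interpolation,
$$|B(f,g)|\lesssim L^{s_0(p_0)}(\log L)\|f\|_{p_0}\|g\|_{p_0'},\qquad1\le p_0\le2.\tag{6.3}$$

There is also a crude bound. Hölder's inequality gives $|Uf|\lesssim L^C\|f\|_{7/4}$ for $t\le L$, and $\Gamma(1_{3Q},1_{3Q})\lesssim\mu(3Q)$. So, with an absolute constant $C$,
$$|B(f,g)|\lesssim L^C\mu(3Q)\|f\|_{7/4}\|g\|_{7/4}.\tag{6.4}$$

Interpolate (6.3) and (6.4), giving a small weight $\delta>0$ to (6.4) and taking $\alpha(p_0)=\alpha(p)/(1-\delta)$. The resulting exponents are
$$\frac1{a_1}=\frac1p+\frac\delta{14},\qquad\frac1{a_2}=\frac1{p'}+\frac\delta{14}.$$
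Let $M_af=(M|f|^a)^{1/a}$, where $M$ is the Hardy–Littlewood maximal operator. Put $c_Q=\mu(3Q)/\ell(Q)$, where $\ell(Q)$ is the side length. For $\delta$ small in terms of $\epsilon$ and $p$, we obtain the case $j=0$ of
$$|B_j[k_j](f1_Q,g)|\lesssim L^{s_0(p)+\epsilon}\,c_Q^\delta\,|Q|\,\inf_Q\big(M_{a_1}f\cdot M_{a_2}g\big),\qquad\ell(Q)=2^{-j}L.\tag{6.5}$$

The constant depends on $V$ and $T$ only through $\|V\|_{\mathcal K}$ and the constant in (2.4). Both are unchanged if we replace $V$ by $2^{-2j}V(2^{-j}\cdot)$, and $T$ by $2^j$ times its image under dilation by $2^j$. So (6.5) holds uniformly in $j$.

*Step 3: summation.* Let $Q_0$ be a dyadic cube. The sum of $c_Q$ over its $2^{3n}$ dyadic subcubes of side $2^{-n}\ell(Q_0)$ is $\lesssim2^nc_{Q_0}\lesssim2^n$. By Hölder's inequality, the sum of $c_Q^\delta|Q|$ over the same cubes is $\lesssim2^{-2n\delta}|Q_0|$. Hence we have the Carleson condition
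$$\sum_{Q\subset Q_0}c_Q^\delta|Q|\lesssim|Q_0|.$$

Apply it to the maximal dyadic cubes in the level sets of a function $h\ge0$. This gives $\sum_Qc_Q^\delta|Q|\inf_Qh\lesssim\int h$. Now sum (6.5) over all dyadic cubes, with $h=M_{a_1}f\cdot M_{a_2}g$. Since $a_1<p$ and $a_2<p'$, the maximal theorem gives (6.1). ∎

## 7. Proof of Theorem C(2)

The example is a periodic filament that scatters a Knapp wave packet into a cylindrical wave. Write $H_V=-\Delta+V$ and $x=(x_1,x')$. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(u)=u$ for $|u|\le10$. For large integers $N$ put
$$\chi_N(u)=\chi(N(u-1)),\qquad\delta_N=(\log N)^{-3},\qquad V_N(x)=\delta_N(1+\cos x_1)\,e^{-x_1^2/N^2-|x'|^2}.$$
Integrating first in $x_1$ shows that $\|V_N\|_{\mathcal K}\lesssim\delta_N\log N$. Thus $\|V_N\|_{\mathcal K}\to0$ and $\|V_N\|_{\mathcal K}^2=o(\delta_N)$.

**Lemma 7.** *For $\frac43<p<2$ and large $N$, we have $\|\chi_N(H_{V_N})\|_{p\to p}\gtrsim\delta_NN^\alpha$.*

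*Proof.* Take $0\le\beta\in C_c^\infty((-1,1))$ with $\beta=1$ near $0$. Define $f,g$ by
$$\mathcal Ff(\xi)=\beta(N(\xi_1-1))\,\beta(N|\xi'|^2),\qquad\mathcal Fg(\zeta)=\beta(N\zeta_1)\,\beta(N(|\zeta'|-1)).$$
The two supports are disjoint and lie in $\{||\xi|^2-1|\le10/N\}$. Both Fourier transforms have integral $\sim N^{-2}$, and $\|f\|_2\sim\|g\|_2\sim N^{-1}$.

By scaling, $\|f\|_p\sim N^{-1+2\alpha}$. The standard asymptotics of the Bessel function $J_0$ give
$$|g(x)|\lesssim N^{-2}\langle x'\rangle^{-1/2}\langle x_1/N\rangle^{-2}\langle x'/N\rangle^{-2}.$$
Since $p'<4$, it follows that $\|g\|_{p'}\lesssim N^{-1-3\alpha}$.

Next we use Kato's smoothing argument [K]. Put $v=V_N^{1/2}$ and $\varkappa=\|V_N\|_{\mathcal K}$. Schur's test gives $\|vR_0(\lambda)v\|_{2\to2}\le\varkappa$ for $\operatorname{Im}\lambda>0$. By Plancherel's theorem in $t$:

- the map $h\mapsto ve^{itH_0}h$ has norm $O(\varkappa^{1/2})$ from $L^2_x$ to $L^2_{t,x}$;
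- the map $h\mapsto\int_0^tve^{i(t-\tau)H_0}vh(\tau)\,d\tau$ has norm $O(\varkappa)$ on $L^2_{t,x}$.

So the $n$th term of the Dyson series has norm at most $(C\varkappa)^n$ on $L^2$. Uniformly in $t$,
$$e^{itH_{V_N}}=e^{itH_0}+i\int_0^te^{i(t-\tau)H_0}V_Ne^{i\tau H_0}d\tau+O_{L^2\to L^2}(\varkappa^2).$$

Integrate this against $\frac1{2\pi}\widehat{\chi_N}(-t)$, whose $L^1$ norm is independent of $N$. The free term contributes nothing to $\langle\chi_N(H_{V_N})f,\bar g\rangle$, because the Fourier supports are disjoint. With an absolute constant $c>0$, we get
$$\langle\chi_N(H_{V_N})f,\bar g\rangle=c\iint\frac{\chi_N(|\zeta|^2)-\chi_N(|\xi|^2)}{|\zeta|^2-|\xi|^2}\,\mathcal FV_N(\zeta-\xi)\,\mathcal Ff(\xi)\,\mathcal Fg(\zeta)\,d\xi\,d\zeta+O(\varkappa^2N^{-2}).$$

On the support of the integrand the quotient is exactly $N$. There we also have $|\zeta_1-\xi_1+1|\le2/N$ and $|\zeta'-\xi'|\le2$. The function $\mathcal FV_N$ is a sum of three positive Gaussians, one of them centred at $(-1,0,0)$. So $\mathcal FV_N(\zeta-\xi)\gtrsim\delta_NN$.

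The main term is therefore $\gtrsim N\cdot\delta_NN\cdot N^{-4}=\delta_NN^{-2}$, which dominates the error. Divide by $\|f\|_p\|g\|_{p'}\lesssim N^{-2-\alpha}$. ∎

We pass to a single potential by Baire's theorem in the complete metric space $\mathcal X=\{V\in\mathcal K_0:V\ge0\}$. For $\frac43<p<2$, $\gamma<\alpha(p)$ and $n\in\mathbb N$, let
$$\mathcal X_{p,\gamma,n}=\{V\in\mathcal X:\ \|\chi_N(H_V)\|_{p\to p}\le nN^\gamma\text{ for all }N\ge n\}.$$

The norm $\|\chi_N(H_V)\|_{p\to p}$ is lower semicontinuous under strong resolvent convergence. Convergence in $\mathcal X$ implies resolvent convergence, since $\|V\|_{H^1\to H^{-1}}\le\|V\|_{\mathcal K}$ and $\|(H_V+1)^{-1}\|_{H^{-1}\to H^1}\le1$. So $\mathcal X_{p,\gamma,n}$ is closed.

Now let $V\in\mathcal X$. For each $u\in H^1$ we have $V(\cdot+a)u\to0$ in $H^{-1}$ as $|a|\to\infty$, as one sees by approximating $V$ by bounded, compactly supported functions. Hence $H_{V(\cdot+a)+V_N}\to H_{V_N}$ in the strong resolvent sense. Translation invariance and Lemma 7 give
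$$\liminf_{|a|\to\infty}\|\chi_N(H_{V+V_N(\cdot-a)})\|_{p\to p}\gtrsim\delta_NN^\alpha.$$
For large $N$ this exceeds $nN^\gamma$, while $\|V_N\|_{\mathcal K}\to0$. So $\mathcal X_{p,\gamma,n}$ has empty interior.

By Baire's theorem, a dense set of $V\in\mathcal X$ avoids every $\mathcal X_{p,\gamma,n}$ with $p$ and $\gamma$ rational. Choose such a $V$ with Kato norm as small as desired and below $4\pi$. It is admissible, and
$$\|\chi_N(H_V)\|_{p\to p}\text{ is not }O(N^\gamma)\quad\text{for any }p\ne2\text{ and }\gamma<\alpha(p).\tag{7.1}$$
Indeed, by duality and interpolation with $L^2$, such a bound would imply one of the same kind at a rational exponent in $(\frac43,2)$.

The three assertions now follow.

First, the symbols $\lambda\mapsto\chi_N(\lambda^2)$ have $\|\cdot\|_{(s)}$ norm $O(N^{s-1/2})$ for $s\ge0$. By (7.1), the estimate (1.1) fails for $p\ne2$ and $s<\frac12+\alpha$. By the remark after Lemma 1, it also fails for every $p$ when $s<\max(3\alpha,\frac12)$.

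Second, the first assertion of the Corollary, applied with $V=0$, gives
$$\|\chi_N(-\Delta)\|_{p\to p}\lesssim_\epsilon N^{\max(3\alpha-1/2,\ \alpha/2)+\epsilon}.$$
For $0<\alpha<\frac14$ and small $\epsilon$, this exponent is less than $\alpha$. So the upper bound in (1.2) would contradict (7.1).

Third, suppose that a wave operator $W$ were bounded on $L^p$ and $L^{p'}$ for some $p\ne2$. Interpolation and the identity $m(\sqrt H)=W\,m(|D|)\,W^*$ would give the upper bound in (1.2) for all exponents near $2$, which we have just excluded. ∎
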